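# A short proof of Ishihara's classification of ample rank-two bundles with small $c_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishihara classified the ample rank-two bundles with $c_2\le e+6$ on the Hirzebruch surface $\Sigma_e$, and those with small $c_2$ on del Pezzo surfaces. We derive these classifications from one observation. After twisting down by the smallest ample divisor, the bundle still has $c_2\ge 0$, by Riemann–Roch. Bogomolov's instability theorem, Mori theory and earlier classifications of bundles on surfaces are not needed.

## 1. Statements

We work over $\mathbb C$. On $\Sigma_e$, let $C_0$ be a section with $C_0^2=-e$, let $F$ be a fibre, and put $G=C_0+eF$. The del Pezzo surfaces of degree 8 and 9 are $\Sigma_0$, $\Sigma_1$ and $\mathbb P^2$, so from now on "del Pezzo" means degree $d\le7$.

Let $S$ be one of the surfaces in the table, with canonical divisor $K$. It carries an ample divisor $A$ and smooth rational curves $\ell$ with $A\ell=1$, which we call *lines*.

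| $S$ | $A$ | $A^2$ | lines |
|---|---|---|---|
| $\Sigma_e$ | $G+F$ | $e+2$ | $C_0$ and the fibres |
| del Pezzo | $-K$ | $d$ | the $(-1)$-curves |
| $\mathbb P^2$ | a line | $1$ | the usual lines |

Let $E$ be an ample bundle of rank two on $S$. Put
$$V=E(-A),\qquad D=c_1(V),\qquad c=c_2(V),$$
and
$$k:=c_2(E)-A^2=AD+c. \tag{1}$$

**Theorem A.** *Let $S=\Sigma_e$. Then $c_2(E)\ge e+2$. Moreover, $c_2(E)\le e+6$ if and only if $V$ is one of the following, up to exchanging the rulings when $e=0$.*

- **(A1)** $\mathcal O(uF)\oplus\mathcal O(vF)$, *with $u,v\ge0$ and $k=u+v\le4$.*
- **(A2)** $\mathcal O(G+uF)\oplus\mathcal O(vF)$, *with $u,v\ge0$ and $k=e+1+u+2v\le4$.*
- **(A3)** $\mathcal O\oplus\mathcal O(2G+2F)$ *with $e=0$, or $\mathcal O\oplus\mathcal O(2G)$ with $e=1$. Here $k=4$.*
- **(A4)** *A non-split extension $0\to\mathcal O(G+uF)\to V\to\mathcal O(vF)\to0$, with $(e,u,v)=(1,-1,1)$, $(0,-1,2)$, $(1,-2,2)$ or $(2,-1,1)$. Here $k=3,4,4,4$ respectively.*

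**Theorem B.** *Let $S$ be del Pezzo. Then $c_2(E)\ge d$. Moreover, $c_2(E)\le d+2$ if and only if one of the following holds.*

- **(B1)** $V\cong\mathcal O\oplus\mathcal O(D)$, *where*
  - *$k=0$ and $D=0$; or*
  - *$k=1$, $d=1$ and $D=A$; or*
  - *$k=2$ and $D$ is the class of a smooth rational curve with $D^2=0$; or*
  - *$k=2$, $d=2$ and $D=A$; or*
  - *$k=2$, $d=1$, and $D=2A$ or $D=A+\ell$ for a line $\ell$.*
- **(B2)** *$k=1$, $d\ge2$, and there is an exact sequence $0\to\mathcal O\to V\to\mathcal I_x\to0$ for a point $x$.*
- **(B3)** *$k=2$ and $c_1(E)=-2K$.*

*In case (B3) with $d=1$, there is an exact sequence $0\to\mathcal O\to E\to\mathcal I_Z(-2K)\to0$ with $Z$ of length 3.*

**Theorem C.** *Let $S=\mathbb P^2$. Then $c_2(E)\ge c_1(E)-1$. Suppose that $c_2(E)\le c_1(E)+2$, which is automatic if $c_2(E)\le6$. Then $E$ is $\mathcal O(1)\oplus\mathcal O(t)$ with $t\ge1$, or $\mathcal O(2)\oplus\mathcal O(t)$ with $2\le t\le4$, or an extension*
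$$0\to\mathcal O(b+1)\to E\to\mathcal I_Z(n+1)\to0,$$
*with $Z$ of length $z$, as in the following table.*

| $(b,n,z)$ | $(c_1(E),c_2(E))$ | description |
|---|---|---|
| $(0,1,1)$ | $(3,3)$ | $E\cong T_{\mathbb P^2}$ |
| $(1,1,1)$ | $(4,5)$ | semistable, not stable |
| $(2,1,1)$ | $(5,7)$ | not semistable |
| $(1,2,1)$ | $(5,7)$ | $E\cong T_{\mathbb P^2}(1)$ |
| $(0,2,3)$ | $(4,6)$ | stable, with $0\to\mathcal O(-1)^2\to\mathcal O^4\to V\to0$ |

### Previous work

These theorems are due to Ishihara [I]. Theorem A is [I, 2.8, 2.9], Theorem B is [I, 3.9, 3.11, 3.13, 3.14], and Theorem C is [I, 4.3, 4.5, 4.7]. They specialize to his three lists [I, 2.11, 3.14, 4.7]:

- 32 types with $c_2\le6$ on Hirzebruch surfaces;
- 9 types with $c_2\le3$ on del Pezzo surfaces;
- 11 types with $c_2\le6$ on $\mathbb P^2$.

As in [I], case (B3) specifies only the Chern classes when $d\ge2$. We do not treat the supplementary lists in [I] ordered by $c_1^2$ or by $(c_2+1)^2-c_1^2$.

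Ishihara's is the only complete proof I know. It branches according to whether $c_1^2>4c_2$ and whether certain adjoint divisors are nef. It uses Bogomolov's theorem, the cone theorem with the classification of extremal rays, the base point free theorem, Ballico's inequality and the table of $(-1)$-curves. It also quotes classification results of Fujita [F], Van de Ven [V] and Szurek–Wiśniewski [SW].

Di Rocco and Sommese [DS] reproved the ranges $c_2\le4$ on $\Sigma_e$ and $c_2\le3$ on $\mathbb P^2$, again through Bogomolov's theorem. Later work, such as [St], quotes Ishihara's list.

### What is new

The proof in §§2–5 uses none of the inputs just listed. Its key step is Proposition 4, which shows that $c\ge0$. Both terms of (1) are then nonnegative, and each theorem reduces to three short cases.

Producing sections by Riemann–Roch is classical [Sch], and Ishihara does so in boundary cases after determining the Chern classes. We do it first, with the Chern classes unknown, which makes that determination unnecessary. The other tools are Serre duality, the Hodge index theorem, cohomology of line bundles, base change, and the basic geometry of del Pezzo surfaces [De].

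Section 6 is not needed for the classification. It shows that every listed type occurs, for which [I] mostly refers to Fujisawa and Fujita. In particular, it gives examples of type (B3) in every degree.

## 2. The basic inequality

Numerical and linear equivalence agree on $S$. By the Hodge index theorem, $AN>0$ for every nef $N\ne0$. Also $KA<0$. The first lemma is standard.

**Lemma 1.** *If $N\ell\ge0$ for all lines $\ell$, then $N$ is nef and $H^1(\mathcal O(N))=0$. If also $N\ne0$, then $\chi(\mathcal O(N))\ge2$.*

*Proof.* This is clear on $\mathbb P^2$. On $\Sigma_e$ we have $N=aG+bF$ with $a=NF\ge0$ and $b=NC_0\ge0$. So $N$ is nef. The rest follows from the formula
$$H^i(\mathcal O(aG+bF))=\bigoplus_{j=0}^a H^i(\mathbb P^1,\mathcal O(b+je))\qquad(a\ge0,\ b\in\mathbb Z). \tag{2}$$

Let $S$ be del Pezzo. If $d=7$, the three lines form a basis of $\operatorname{Pic}S$. The dual basis consists of the two conic classes and the pullback of a line in $\mathbb P^2$, so $N$ is nef.

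If $d<7$, let $m=N\ell_0$ be the minimum of $N$ on lines. Then $N-mA$ is pulled back from the del Pezzo surface obtained by contracting $\ell_0$. The lines of that surface pull back to lines of $S$. By descending induction on $d$, the divisor $N-mA$ is nef, and hence so is $N$. Kodaira vanishing and Riemann–Roch give the rest. ∎

Since $E$ is ample, the restriction of $V$ to a line is a sum of line bundles of degree $\ge0$. In particular, **$D$ is nef**.

Any nonzero map $\mathcal O(B_0)\to V$ saturates to an exact sequence
$$0\to\mathcal O(B)\to V\to\mathcal I_Z(N)\to0. \tag{3}$$
Here $B-B_0$ is effective and $Z$ is a local complete intersection of finite length $z$. The original map vanishes exactly on the union of $B-B_0$ and $Z$. We have
$$D=B+N,\qquad c=BN+z. \tag{4}$$

**Lemma 2.** *In any sequence (3):*

1. *$N\ell\ge\operatorname{length}(Z\cap\ell)$ for every line $\ell$. In particular, $N$ is nef.*
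2. *If $S$ is del Pezzo of degree 1 and $N=0$, then $Z=\emptyset$.*

*Proof.* Let $C$ be an integral curve with $AC=1$, and let $\nu$ be its normalization. The image of $\nu^*E\to\nu^*\mathcal O(A+N)$ is a line bundle of degree $1+NC-\deg\nu^{-1}(Z)$. It is a quotient of an ample bundle, so
$$NC\ge\deg\nu^{-1}(Z).$$
For the first assertion take $C=\ell$. For the second, note that the members of the pencil $|A|$ are such curves and cover $S$. ∎

**Lemma 3.** *We have $H^2(V)=0$ and $h^0(V)\ge1+\chi(\mathcal O(D))-c$.*

*Proof.* By Serre duality and $V^*\cong V(-D)$, the space $H^2(V)$ is dual to $\operatorname{Hom}(\mathcal O(D-K),V)$. A nonzero element would give a sequence (3) with $B-(D-K)=K-N$ effective. This is impossible, since $KA<0\le NA$. Riemann–Roch now gives the inequality. ∎

**Proposition 4.** *We always have $c\ge0$. Suppose that $c=0$, and that either $D^2>0$, or $S$ is del Pezzo and $AD\le3$. Then $V\cong\mathcal O\oplus\mathcal O(D)$.*

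*Proof.* Suppose $c\le0$. By Lemmas 1 and 3, $V$ has a nonzero section. Any such section gives a sequence (3) with $B$ effective and $N$ nef. So (4) forces
$$c=0,\qquad BN=0,\qquad Z=\emptyset.$$
This proves the first claim. For the second, it suffices to find a section with $N=0$, because $H^1(\mathcal O(D))=0$.

If $D=0$, then $AB+AN=0$, so $N=0$. If $D\ne0$, then $h^0(V)\ge3$, and we choose a section that vanishes at some point. Since $Z=\emptyset$, it has $B\ne0$.

Suppose that also $N\ne0$. The nonzero classes $B$ and $N$ are orthogonal, with $B^2=BD\ge0$ and $N^2\ge0$. By the Hodge index theorem, $B^2=N^2=0$. Thus $D^2=0$. On a del Pezzo surface, the positive integers $AB$ and $AN$ are moreover even by adjunction, so $AD\ge4$. This contradicts the hypothesis. ∎

We need one more standard fact, whose surface case is also used in [I, 2.4].

**Lemma 5.** *Let $q:X\to Y$ be a $\mathbb P^1$-bundle over a smooth variety, and let $h$ be a divisor of degree 1 on the fibres. Let $W$ be a bundle on $X$ that restricts to $\mathcal O\oplus\mathcal O(a)$ on every fibre. If $a=0$, then $W$ is a pullback from $Y$. If $a=1$, there are line bundles $L,M$ on $Y$ and an exact sequence*
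$$0\to(q^*L)(h)\to W\to q^*M\to0.$$

*Proof.* Put $W'=W(-ah)$. By base change, $q_*W'$ is locally free, and $q^*q_*W'\to W'$ is the evaluation map on each fibre. For $a=0$ it is an isomorphism. For $a=1$ it is the inclusion of a line subbundle. The corresponding quotient of $W$ is trivial on the fibres, so it is a pullback. ∎

By (1) and Proposition 4, $k\ge AD\ge0$. This proves the lower bounds in all three theorems. The listed bundles have the stated Chern classes by (1) and (4). It remains to show that the lists are complete.

## 3. Proof of Theorem A

Write $D=aG+bF$ with $a,b\ge0$. If $e=0$, choose the ruling so that $a\le b$. The hypothesis reads
$$k=a(e+1)+b+c\le4.$$

**Case $a=0$.** By Lemma 5, $V$ is pulled back from $\mathbb P^1$, so $V\cong\mathcal O(uF)\oplus\mathcal O(vF)$. Restriction to $C_0$ gives $u,v\ge0$. This is (A1).

**Case $a\ge2$.** Here $a(e+1)+b\ge4$. Hence $c=0$, and $(e,a,b)$ is $(0,2,2)$ or $(1,2,0)$. In both cases $D^2>0$, so Proposition 4 gives (A3).

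**Case $a=1$.** Lemma 5 gives
$$0\to\mathcal O(G+uF)\to V\to\mathcal O(vF)\to0,$$
with $u+v=b$ and $v=c$. If this sequence splits, restriction to $C_0$ gives $u,v\ge0$, and we have (A2).

Otherwise $H^1(\mathcal O(G+(u-v)F))\ne0$, so $u-v\le-2$ by (2). Thus
$$2v\ge b+2,\qquad e+b+v\le3.$$
If $b\ge1$, these inequalities force $(e,b,v)=(0,1,2)$. If $b=0$, then $e\ge1$ by our choice of ruling, and $(e,v)$ is $(1,1)$, $(1,2)$ or $(2,1)$. This is (A4). ∎

## 4. Proof of Theorem B

The hypothesis reads $AD+c\le2$. We first list the nonzero nef classes $D$ with $AD\le2$. Adjunction and the Hodge index theorem give
$$D^2\equiv AD\pmod 2,\qquad 0\le dD^2\le(AD)^2,$$
with equality on the right only if $D$ is proportional to $A$.

If $AD=1$, it follows that $d=1$ and $D=A$. If $AD=2$, the proportional solutions are $(d,D)=(2,A)$ and $(1,2A)$. Two possibilities remain.

- *$d=1$ and $D^2=2$.* Then $D-A$ has degree 1 and square $-1$. It is effective by Riemann–Roch, so it is a line.
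- *$D^2=0$.* Then $h^0(\mathcal O(D))\ge2$. A non-integral member of $|D|$ consists of two curves of degree 1 orthogonal to $D$. These are lines, by the Hodge index theorem and adjunction. There are finitely many lines, so the general member is integral of arithmetic genus 0.

These are the nonzero classes in (B1).

**Case $c=0$.** Proposition 4 gives (B1).

**Case $c=1$.** By Lemma 3, $V$ has a nonzero section, which gives a sequence (3). Since $AB+AN\le1$, one of $B,N$ is zero. By (4), $Z$ is a single point $x$.

Suppose $D\ne0$. Then $d=1$ and $D=A$. Lemma 2 excludes $N=0$, so $B=0$ and $N=A$. But
$$\operatorname{Ext}^1(\mathcal I_x(A),\mathcal O)\cong H^1(\mathcal I_x)^*=0,$$
so (3) splits. This is impossible because $V$ is locally free.

Hence $D=B=N=0$, and $d\ge2$ by Lemma 2. This is (B2).

**Case $c=2$.** Then $D=0$, which is (B3).

Suppose that $d=1$. There is an inclusion $V\subset E$ with cokernel supported on a curve, so $H^2(E)=0$ by Lemma 3. Since $\chi(E)=2$, there is a nonzero map $\mathcal O(-A)\to V$. It gives a sequence (3) with $B=R-A$ and $N=A-R$, where $R$ is effective.

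If $R\ne0$, then $AN\le0$. So $N=0$ and $z=2$, contrary to Lemma 2. Hence $R=0$ and $z=3$, and twisting (3) by $A$ gives the required sequence. ∎

**Remark.** Ishihara writes the two sequences of Theorem B on a blow-up of $S$. His form follows at once. A local complete intersection $Z$ of length $z\le3$ is curvilinear. After $z$ successive point blow-ups, its ideal therefore becomes $\mathcal O(-\Delta)$, where $\Delta$ is the sum of the total transforms of the exceptional curves. A sequence $0\to L\to E\to\mathcal I_Z\otimes M\to0$ then gives, on this blow-up $\pi$,
$$0\to(\pi^*L)(\Delta)\to\pi^*E\to(\pi^*M)(-\Delta)\to0.$$
This does not split: on the last exceptional curve, $\pi^*E$ is trivial and $\Delta$ has degree $-1$.

## 5. Proof of Theorem C

Let $a=\deg D\ge0$. Then $c_1(E)=a+2$ and $c_2(E)=1+a+c$. So the inequality $c_2(E)\le c_1(E)+2$ means $c\le3$.

We first show that
$$a\le1\ \Longrightarrow\ c\le a. \tag{5}$$
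This is the usual Chern class computation for uniform bundles; compare [V]. Let $X\subset\mathbb P^2\times\check{\mathbb P}^2$ be the point–line incidence variety. Its two hyperplane classes satisfy $h^3=h'^3=0$ and $h^2h'=hh'^2=1$. Apply Lemma 5 to $X\to\check{\mathbb P}^2$ and the pullback of $V$.

- If $a=0$, then $ch^2$ is a multiple of $h'^2$. Multiplying by $h'$ gives $c=0$.
- If $a=1$, then $ch^2=(h-vh')\,vh'$ for an integer $v$. Multiplying by $h'$ and by $h$ gives $c=v$ and $v=v^2$.

This proves (5). It follows that $c_2(E)\le6$ implies $c\le3$.

Now assume $c\le3$. By Lemma 3, together with (5) when $a=0$,
$$h^0(V)\ge1+\binom{a+2}{2}-c>0.$$
Let $b\ge0$ be maximal with $H^0(V(-b))\ne0$. Then (3) becomes
$$0\to\mathcal O(b)\to V\to\mathcal I_Z(n)\to0,\qquad n\ge0,\quad bn+z\le3.$$
By maximality, $V$ is stable exactly when $b<n$, and semistable exactly when $b\le n$. Maximality and $H^1(\mathcal O(-1))=0$ also give
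$$H^0(\mathcal I_Z(n-b-1))=0. \tag{6}$$
Line bundles on $\mathbb P^2$ have no $H^1$, so a resolution of $\mathcal I_Z(n)$ by sums of line bundles lifts to one of $V$.

**Case $z=0$.** Then $V\cong\mathcal O(b)\oplus\mathcal O(n)$ with $bn\le3$. These are the split bundles of the theorem.

**Case $z=1$.** Lemma 2 and (6) give $1\le n\le b+1$. Since $bn\le2$, the pair $(b,n)$ is $(0,1)$, $(1,1)$, $(2,1)$ or $(1,2)$. The Koszul resolution of the point lifts to
$$0\to\mathcal O(n-2)\to\mathcal O(n-1)^2\oplus\mathcal O(b)\to V\to0. \tag{7}$$
If $n=b+1$, the first map consists of three linear forms with no common zero. Then (7) is a twist of the Euler sequence, and $E\cong T_{\mathbb P^2}(b)$.

**Case $z\ge2$.** Some line meets $Z$ in length at least 2, so $n\ge2$ and hence $b=0$. By (6), $Z$ lies on no curve of degree $n-1$. A scheme of length 2 lies on a line, and one of length 3 lies on a conic. So $z=3$, $n=2$, and $Z$ is not collinear. Its standard resolution $0\to\mathcal O(-3)^2\to\mathcal O(-2)^3\to\mathcal I_Z\to0$ then gives
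$$0\to\mathcal O(-1)^2\to\mathcal O^4\to V\to0. \tag{8}$$
This completes the proof. ∎

## 6. Every type occurs

The split bundles in the lists are ample, since each summand is $A$ plus a nef divisor.

On $\mathbb P^2$, define $V$ by (7) with the map $(x_0,x_1,x_2^{\,b-n+2})$, or by (8) with the columns $(x_0,x_1,x_2,0)$ and $(0,x_0,x_1,x_2)$. Then $V$ is a globally generated bundle, so $V(1)$ is ample.

For the other types, let $p:\mathbb P(E)\to S$ be the bundle of rank-one quotients, with tautological class $\xi$. We use the Nakai–Moishezon criterion in the following form. *The class $\xi$ is ample if, on every subvariety $Y$ of positive dimension, some positive multiple of $\xi|_Y$ is a nonzero effective divisor.*

The next lemma is the argument of [I, 2.10].

**Lemma 6.** *Let $E$ be a bundle in an exact sequence $0\to\mathcal O(L)\to E\to Q\to0$. Assume that $L$ is effective and nonzero, and that $Q$ is $\mathcal O(M)$ or $\mathcal I_x(M)$. Suppose that $\xi$ is ample on $S'=\mathbb P(Q)$, and that $E|_C$ is ample for every integral curve $C$ with $LC\le0$. Then $E$ is ample.*

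*Proof.* The restriction $\xi|_Y$ is ample if $Y\subset S'$, if $p(Y)$ is a point, or if $p(Y)$ is a curve $C$ with $LC\le0$. For every other $Y$, the relation $\xi\sim S'+p^*L$ supplies the required divisor. ∎

### Type (A4)

Here $M=A+vF$ is ample. The divisor $L=2C_0+(2e+1+u)F$ is effective, and it is positive on every integral curve not in $|C_0|$. By Lemma 6, it suffices to choose the extension so that $V$ has summands of degree $\ge0$ on each member of $|C_0|$. Such an extension is non-split, because $u<0$.

If $e>0$, then $u=-v$. The restriction map
$$H^1(S,\mathcal O(G-2vF))\to H^1(C_0,\mathcal O(-2v))$$
is onto, since $H^2(S,\mathcal O((e-2v)F))=0$. Lift the class of a sequence $0\to\mathcal O(-v)\to\mathcal O^2\to\mathcal O(v)\to0$ on $C_0$.

If $e=0$, the extension space is
$$H^0(\mathbb P^1,\mathcal O(1))\otimes H^1(\mathbb P^1,\mathcal O(-3))\cong\mathbb C^2\otimes\mathbb C^2.$$
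Take a tensor of rank two. On each member of $|C_0|$ it gives a non-split extension of $\mathcal O(2)$ by $\mathcal O(-1)$, which is $\mathcal O\oplus\mathcal O(1)$.

### Type (B2)

Let $d\ge2$ and let $x$ be general, so that the blow-up $S'$ of $S$ at $x$ is del Pezzo. Since $H^2(\mathcal O_S)=0$, Serre's construction gives a locally free extension
$$0\to\mathcal O(A)\to E\to\mathcal I_x(A)\to0.$$
Here $\xi|_{S'}=-K_{S'}$, so Lemma 6 applies.

### Type (B3), for every $d\le7$

Choose a smooth curve $\Gamma\in|2A|$; it has genus $g=d+1$. If $d=1$, let $\Gamma$ avoid the finitely many singular points of members of $|A|$. Let $P\in\operatorname{Pic}^{g+1}\Gamma$ be very general. Then $|P|$ is a base-point-free pencil.

Following the Lazarsfeld–Mukai construction [L], let $E$ be the dual of the kernel of $H^0(P)\otimes\mathcal O_S\to P$. With $U=H^0(P)^*$, we have
$$0\to U\otimes\mathcal O_S\to E\to\mathcal O_\Gamma(\Gamma)\otimes P^{-1}\to0.$$
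The zero schemes of the nonzero sections in $U$ are the divisors of $|P|$. Hence $c_1(E)=2A$ and $c_2(E)=d+2$.

The base locus of $U\subset H^0(\xi)$ is a curve. By the criterion above, it suffices to show that $\xi$ is positive on curves. This holds over $\Gamma$, because $E|_\Gamma$ is an extension of line bundles of degrees $d+2$ and $3d-2$.

Suppose that $\xi$ has degree $\le0$ on a curve with normalization $\tilde C$. The induced map $\nu:\tilde C\to S$ has as image a curve $C\ne\Gamma$. The tautological quotient of $\nu^*E$ is generically generated by $U$, so it is trivial. Some nonzero $s\in U$ therefore maps to zero in it.

Thus $\nu^*s$ is a nonzero section of the kernel, which is $\nu^*\mathcal O(\Gamma)$. Let $Z=y_1+\dots+y_{g+1}\in|P|$ be the zero scheme of $s$. The divisors $\nu^{-1}(Z)\le\nu^*\Gamma$ have the same degree, so
$$\nu^{-1}(Z)=\nu^*\Gamma. \tag{9}$$
In particular, $C|_\Gamma=\sum m_iy_i$ for some integers $m_i\ge0$. There are only countably many choices for the $m_i$ and for $\mathcal O_S(C)$. We distinguish three cases.

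1. *$C\cap\Gamma$ is one point $y$, and $y$ is simple in $Z$.* By (9), $\operatorname{mult}_yC=2AC$. But intersecting with a member of $|A|$ through $y$ that does not contain $C$ gives $\operatorname{mult}_yC\le AC$. Such a member exists unless $d=1$ and $C\in|A|$. In that event $C$ is smooth at $y$, by the choice of $\Gamma$. So this case is impossible.

2. *$C\cap\Gamma$ is one point $y$, and $Z\ge2y$.* The map $y\mapsto my\in\operatorname{Pic}\Gamma$ is finite for $m>0$, so there are countably many possible $y$. For each of them, $P(-2y)$ is effective of degree $g-1$.

3. *$C\cap\Gamma$ contains distinct points $y_1,y_2$, with $m_1,m_2>0$.* Since $|P|$ is a base-point-free pencil of degree greater than 2, we have $h^0(y_1+y_2)=1$. So $y_1,y_2$ impose independent conditions on $|K_\Gamma|$. The map $\Gamma^{g+1}\to\operatorname{Pic}\Gamma$, $(w_i)\mapsto\sum m_iw_i$, therefore has rank at least 2 at $(y_i)$. Its fibre over $\mathcal O_\Gamma(C)$ has dimension at most $g-1$ there.

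In the last two cases, $P$ lies in a countable union of subvarieties of dimension at most $g-1$, depending only on $S$ and $\Gamma$. A very general $P$ avoids this union, so $E$ is ample. ∎
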